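\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algnewcommand\INPUT{\item[\textbf{INPUT:}]}
\algnewcommand\OUTPUT{\item[\textbf{OUTPUT:}]}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Ybar}{\overline{Y}}

\title{A Short Proof of Partition Recovery in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal taking two values on the nodes of a connected graph is observed with sub-Gaussian noise, and the aim is to locate its two level sets.  \citet{yu2022optimal} showed that a polynomial-time, $\ell_0$-penalised estimator misplaces at most of order $\kappa^{-2}\sigma^2 b^* \log W$ nodes.  Here $\kappa$ is the jump size, $\sigma$ the noise level, $b^*$ the weight of the true cut and $W$ the total edge weight, for any weights that dominate the effective resistances.  We give a short, self-contained proof of this theorem, for the same estimator and in the same generality.  The key observation is that the estimator departs from the sample mean in one direction only, whereas the two sample means on the true pieces lie on opposite sides of it.  One of the two pieces can therefore be dropped from the least squares comparison, and what is left is a complete square.  The noise enters through one scalar per cut, which a union bound controls.  The resulting statement is non-asymptotic and has explicit constants.
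\end{abstract}

\section{INTRODUCTION}

Locating a group of nodes with an unusual mean level is a basic task in image segmentation and network surveillance \citep[e.g.][]{greig1989exact, arias2011detection}.  On a chain graph it is change point localisation.  On a general graph the nodes have no ordering, and any subset of them is a candidate.

In this paper, we revisit the main result of \citet[Theorem~1]{yu2022optimal}, a localisation bound for two-piece signals on arbitrary connected graphs.  Their estimator starts from the constant fit and moves a single set of nodes to a new value.  All other nodes stay at the overall sample mean, so the fitted vector is in general far from the signal, even without noise.  One therefore cannot obtain the theorem by rounding a de-noising bound for this vector.  The original proof tracks the bias over the four intersections of the true and estimated pieces, and imports a noise bound, uniform over all partitions, from \citet{fan2018approximate}.  We show that neither is needed.

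$\bullet$ A sign inequality, \eqref{eq-sign} below, disposes of the bias.  It replaces the whole computation over the four intersections.

$\bullet$ After projecting the data onto the true partition, we need only one scalar tail bound per cut and one more for a difference of sample means.  We prove the required union bound in full.

$\bullet$ The proof gives explicit constants, and shows that the diverging factor in the original signal-to-noise ratio condition can be replaced by a constant.

The complete argument is in Appendix~\ref{sec-proofs}.  Beyond Euclidean geometry, it uses only Jensen's inequality and the sub-Gaussian tail bound.

\subsection{Problem Setup}

We work in the model of \citet{yu2022optimal} with $K^* = 2$ pieces.

\begin{assumption}[Model]\label{assume-model}
The graph $G = (V, E)$ is connected, with $V = \{1, \ldots, n\}$ and $n \geq 3$.  The data are $Y = \mu^* + \varepsilon \in \mathbb{R}^n$, where the $\varepsilon_i$ are independent, centred and satisfy $\mathbb{E}\exp(x\varepsilon_i) \leq \exp(x^2\sigma^2/2)$ for all $x \in \mathbb{R}$, with $\sigma > 0$.  The vector $\mu^*$ is constant on each piece of an unknown partition $\mathcal{S}^* = \{S, V \setminus S\}$, and its two values differ by $\kappa > 0$.  The set $S$ is a smaller piece, so that $\Delta = |S|$ satisfies $1 \leq \Delta \leq n/2$.
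\end{assumption}

Neither piece has to be connected.  The error of an estimated partition $\widehat{\mathcal{S}}$ is the Hausdorff distance
\[
    d_{\mathrm{H}}(\widehat{\mathcal{S}}, \mathcal{S}^*) = \max\Big\{\max_{A \in \widehat{\mathcal{S}}} \min_{B \in \mathcal{S}^*} |A \triangle B|, \ \max_{B \in \mathcal{S}^*} \min_{A \in \widehat{\mathcal{S}}} |A \triangle B|\Big\},
\]
where $\triangle$ denotes the symmetric difference.

\subsection{Notation}

We write $\one_B$ for the indicator vector of $B \subseteq V$, and $\Ybar$, $Y_{\min}$ and $Y_{\max}$ for the mean, minimum and maximum of the data.  Norms and inner products are Euclidean.  The partition induced by a vector consists of its nonempty level sets.

The effective resistance $r(i, j)$ of an edge is the proportion of spanning trees of $G$ that contain it.  Throughout, $w: E \to \mathbb{R}_+$ is any weighting with $w \geq r$ on every edge.  Let $\partial B$ be the set of edges with exactly one end in $B$, and put
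\[
    b(B) = \sum_{\{i, j\} \in \partial B} w(i, j), \qquad b^* = b(S) \qquad \mbox{and} \qquad W = \sum_{\{i, j\} \in E} w(i, j).
\]
In \citet{yu2022optimal}, $b^*$ and $W$ are denoted by $|\partial_w(\mathcal{S}^*)|$ and $w(|E|)$.

\section{CONSISTENT PARTITION RECOVERY}\label{sec-upper}

In this section, we recall the estimator, state the theorem and compare our proof with earlier work.

\subsection{The Case of Two Pieces}

The estimator is based on the weighted Potts functional
\[
    F_w(\mu) = \frac{1}{2}\|Y - \mu\|^2 + \lambda \sum_{\{i, j\} \in E} w(i, j) \one\{\mu_i \neq \mu_j\},
\]
and is given in Algorithm~\ref{alg-main}.  Ties may be broken in any way.

\begin{algorithm}[ht]
\caption{The estimator of \citet[Algorithm~1]{yu2022optimal}.}\label{alg-main}
\begin{algorithmic}
    \INPUT $G$, $Y$, $\delta$, $\tau$, $\lambda$, $w$.
    \For{each $c \in \delta\mathbb{Z} \cap [Y_{\min}, Y_{\max}]$}
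        \State $\mu^{(c)} \leftarrow$ a minimiser of $F_w$ over $\{\Ybar \one_V + (c - \Ybar)\one_B: \, B \subseteq V\}$
    \EndFor
    \If{$F_w(\mu^{(c)}) \leq F_w(\Ybar\one_V) - \tau$ for some $c$}
        \State $\widehat{\mu} \leftarrow$ a vector $\mu^{(c)}$ with the least value of $F_w$
    \Else
        \State $\widehat{\mu} \leftarrow \Ybar\one_V$
    \EndIf
    \OUTPUT $\widehat{\mu}$
\end{algorithmic}
\end{algorithm}

The inner minimisation is one $\alpha$-expansion move \citep{boykov2001fast} and is solved exactly by a minimum cut \citep{greig1989exact}.  Indeed, join each node $i$ to a source with capacity $(Y_i - c)^2/2$ and to a sink with capacity $(Y_i - \Ybar)^2/2$, and give the edges of $G$ the capacities $\lambda w$.\footnote{The factor $1/2$ in the sink capacity is missing from the printed Algorithm~2 of \citet{yu2022optimal}.  It is present in Algorithm~2 of \citet{fan2018approximate}, which that subroutine reproduces, and the original proof uses exact minimisation of $F_w$, as ours does.}  For $c \neq \Ybar$, the cut with $B$ on the sink side has capacity $F_w(\Ybar \one_V + (c - \Ybar)\one_B)$.  For $c = \Ybar$ there is nothing to minimise.

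We use two properties of the output, both immediate from Algorithm~\ref{alg-main}.  It has the form $\widehat{\mu} = \Ybar\one_V + t\one_A$ for some $t \in \mathbb{R}$ and $A \subseteq V$, and
\begin{equation}\label{eq-opt}
    F_w(\widehat{\mu}) \leq F_w\big(\Ybar\one_V + (c - \Ybar)\one_S\big) + \tau \quad \mbox{for all } c \in \delta\mathbb{Z} \cap [Y_{\min}, Y_{\max}].
\end{equation}

\begin{assumption}[Signal-to-noise ratio]\label{assume-snr}
With $\lambda$ the penalty level in Algorithm~\ref{alg-main}, we have $\kappa^2 \Delta > 2400 \lambda b^*$.
\end{assumption}

\begin{theorem}[$K^* = 2$]\label{thm-main}
Run Algorithm~\ref{alg-main} with $w \geq r$, $0 < \delta \leq \sigma/\sqrt{n}$, $0 \leq \tau \leq \sigma^2$ and $\lambda = C_{\lambda}\sigma^2 \log W$, for any $C_{\lambda} \geq 2$.  If Assumptions~\ref{assume-model} and \ref{assume-snr} hold, then with probability at least $1 - W^{-1}$ the partition $\widehat{\mathcal{S}}$ induced by $\widehat{\mu}$ has two pieces and
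\begin{equation}\label{eq-result}
    d_{\mathrm{H}}(\widehat{\mathcal{S}}, \mathcal{S}^*) \leq 2400\, C_{\lambda} \kappa^{-2}\sigma^2 b^* \log W.
\end{equation}
\end{theorem}

\begin{remark}[The original statement]
Theorem~1 of \citet{yu2022optimal} takes $C_{\lambda}$ to be a sufficiently large absolute constant and assumes that $\kappa^2\Delta \geq C_{\mathrm{SNR}}\zeta_n \sigma^2 b^* \log W$, where $C_{\mathrm{SNR}} > 0$ and $\zeta_n \to \infty$.  This implies Assumption~\ref{assume-snr} once $C_{\mathrm{SNR}}\zeta_n > 2400 C_{\lambda}$, hence for all $n$ beyond some $n_0$, and their theorem follows.  The sizes $3 \leq n \leq n_0$ can be absorbed in the constant: if Assumption~\ref{assume-snr} fails there, then $d_{\mathrm{H}} \leq n_0 \Delta \leq 2400 n_0 \kappa^{-2}\lambda b^*$ holds deterministically.  We have not optimised the constants.
\end{remark}

The next lemma contains everything that the proof uses about the graph.

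\begin{lemma}\label{lem-cuts}
If $G$ is connected, $n \geq 3$ and $w \geq r$, then $W \geq n - 1$, $b(B) \geq 1$ whenever $B \notin \{\emptyset, V\}$, and
\[
    \sum_{B \subseteq V} W^{-b(B)} \leq 2e.
\]
\end{lemma}

\subsection[Comparisons with Yu et al. (2022)]{Comparisons with \citet{yu2022optimal}}

The model, the estimator and the rate in Theorem~\ref{thm-main} are all due to \citet{yu2022optimal}, and theirs is the only earlier proof that we are aware of.  Both proofs start from \eqref{eq-opt}.  They then differ in three respects.

(a) The bias.  The original proof expands a difference of residual sums of squares over the four intersections of the true and estimated pieces.  It bounds the resulting terms separately, one of them through a sum of sixteen ratios of set sizes.  We instead consider the vector $\theta$ of sample means on the true pieces, centred at $\Ybar$.  It is positive on one piece and negative on the other.  If $T$ is the piece where $\theta$ has the sign of $t$, and $h$ is its value there, then $\langle \theta, t\one_A \rangle \leq \langle h\one_T, t\one_A \rangle$.  The move $t\one_A$ can thus be analysed as an estimator of $h\one_T$.  Either piece may be the one that is moved, and the same lines cover both cases.

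(b) The noise.  The original proof cites Lemma~B.2 of \citet{fan2018approximate}, which bounds the projections of the noise for all partitions of $G$ simultaneously.  In our proof, the noise along the true pieces is already part of $\theta$.  What remains is one-dimensional for each candidate set, so a union bound with Lemma~\ref{lem-cuts} suffices.

(c) The conclusion.  The original proof needs a further step to exclude the constant fit.  Here the bound on $\|t\one_A - h\one_T\|$ both excludes it and counts the misplaced nodes.

\subsection{Connections with Other Literature}

The individual tools are classical or borrowed.  \citet{sharpnack2013detecting} used uniform spanning trees to bring effective resistances into detection problems on graphs.  The idea of reducing weighted cuts to cuts of a single tree by convexity comes from \citet{fan2018approximate}, and Lemma~\ref{lem-cuts} is an elementary counting form of it.  Union bounds with summable model weights are standard in penalised model selection \citep{barron1999risk}.  The sign inequality is the usual variational inequality for projection onto a convex cone, here an orthant.  Passing from squared errors to numbers of misplaced nodes is also familiar; see \citet{padilla2021lattice} for lattices.  Our contribution is to notice that the orthant inequality applies to a single expansion move, and that it reduces the theorem to these tools.

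\section{CONCLUSION}

We have reproved the localisation bound of \citet{yu2022optimal} from first principles.  Although Algorithm~\ref{alg-main} does not estimate the whole signal, it does estimate either the positive or the negative part of the centred signal.  When there are two pieces, the support of either part determines the partition.  This last fact fails for three or more pieces, and we make no claim about that case.

\appendix

\section[PROOFS]{PROOFS FOR SECTION~\ref{sec-upper}}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-cuts}, $W \geq 2$ and $b^* \geq 1$, so that $\sigma^2 \leq \lambda \leq \lambda b^*$.

Let $P$ be the orthogonal projection onto the span of $\one_S$ and $\one_{V \setminus S}$, and let $\theta = PY - \Ybar\one_V$.  Since $P\mu^* = \mu^*$, we have
\begin{equation}\label{eq-decomp}
    Y - \Ybar\one_V = \theta + (I - P)\varepsilon.
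\end{equation}
The vector $\theta$ equals $a = \Delta^{-1}\sum_{i \in S} Y_i - \Ybar$ on $S$.  Its entries sum to zero, so it equals $-a\Delta/(n - \Delta)$ on $V \setminus S$.

\medskip
\noindent\textbf{Step 1: the large probability event.}  By independence and Chernoff's bound, every fixed $u \neq 0$ satisfies
\[
    \mathbb{P}\{|\langle \varepsilon, u \rangle| > x\} \leq 2\exp\{-x^2/(2\sigma^2\|u\|^2)\}, \quad x > 0.
\]
For $B \subseteq V$, let $z_B = \langle \varepsilon, (I - P)\one_B \rangle / \|(I - P)\one_B\|$, with $0/0 = 0$, and define
\[
    \mathcal{E} = \big\{z_B^2 \leq \lambda b(B) + 5\lambda \mbox{ for all } B \subseteq V\big\} \cap \big\{|a| \geq \kappa/4\big\}.
\]
As $\lambda \geq 2\sigma^2\log W$, the first condition fails with probability at most $\sum_B 2W^{-b(B) - 5} \leq 4eW^{-5}$, by Lemma~\ref{lem-cuts}.  Next, $|\mathbb{E}a| = \kappa(1 - \Delta/n) \geq \kappa/2$ and $a - \mathbb{E}a = \langle \varepsilon, u \rangle$, where $u = \one_S/\Delta - \one_V/n$ has $\|u\|^2 \leq 1/\Delta$.  The second condition therefore fails with probability at most $2\exp\{-\kappa^2\Delta/(32\sigma^2)\} \leq 2W^{-5}$, by Assumption~\ref{assume-snr}.  Since $4e + 2 < 16 \leq W^4$, we obtain $\mathbb{P}(\mathcal{E}) \geq 1 - W^{-1}$.

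From now on we work on $\mathcal{E}$, where Assumption~\ref{assume-snr} gives
\begin{equation}\label{eq-a}
    a^2\Delta \geq \kappa^2\Delta/16 > 150\lambda b^*.
\end{equation}

\medskip
\noindent\textbf{Step 2: the basic inequality.}  Write $\widehat{\mu} = \Ybar\one_V + v$ with $v = t\one_A$, taking $A = \emptyset$ if $v = 0$.  The penalty of $\widehat{\mu}$ is then $\lambda b(A)$.

By \eqref{eq-a}, $a^2 > \sigma^2/n \geq \delta^2$.  The interval with ends $\Ybar$ and $\Ybar + a$ thus has length greater than $\delta$, and it lies in $[Y_{\min}, Y_{\max}]$.  Hence it contains a point $c = \Ybar + s \in \delta\mathbb{Z}$ with $|s - a| \leq \delta$.  Apply \eqref{eq-opt} with this $c$, multiply by two and subtract $\|Y - \Ybar\one_V\|^2$.  Using \eqref{eq-decomp} and $(I - P)\one_S = 0$, we get
\begin{align}
    \|v\|^2 - 2\langle \theta, v \rangle - 2\langle \varepsilon, (I - P)v \rangle + 2\lambda b(A)
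    & \leq \Delta(s - a)^2 - a^2\Delta + 2\lambda b^* + 2\tau \nonumber \\
    & \leq -a^2\Delta + 5\lambda b^*, \label{eq-basic}
\end{align}
because $\Delta\delta^2 + 2\tau \leq 3\sigma^2 \leq 3\lambda b^*$.

\medskip
\noindent\textbf{Step 3: the sign inequality.}  The two values of $\theta$ have opposite signs.  Choose a piece $T \in \mathcal{S}^*$ on which the value $h$ of $\theta$ satisfies $th \geq 0$, and let $D = \|v - h\one_T\|$.  Every $i \notin T$ has $\theta_i v_i \leq 0$, so
\begin{equation}\label{eq-sign}
    \|v\|^2 - 2\langle \theta, v \rangle \geq \|v\|^2 - 2\langle h\one_T, v \rangle = D^2 - h^2|T|.
\end{equation}
Moreover, $\|(I - P)v\| = \|(I - P)(v - h\one_T)\| \leq D$, and so
\begin{equation}\label{eq-noise}
    2|\langle \varepsilon, (I - P)v \rangle| = 2|z_A| \, \|(I - P)v\| \leq D^2/2 + 2z_A^2 \leq D^2/2 + 2\lambda b(A) + 10\lambda b^*.
\end{equation}
Substitute \eqref{eq-sign} and \eqref{eq-noise} into \eqref{eq-basic}.  The terms in $b(A)$ cancel, and $|h||T| = |a|\Delta$ for either choice of $T$.  Together with \eqref{eq-a}, this gives
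\begin{equation}\label{eq-key}
    D^2/2 + |a|\Delta\big(|a| - |h|\big) \leq 15\lambda b^* < a^2\Delta/10.
\end{equation}

\medskip
\noindent\textbf{Step 4: counting misplaced nodes.}  Since $|T| \geq \Delta$, we have $|h| \leq |a|$, and both terms on the left of \eqref{eq-key} are nonnegative.  The second term yields $|h| > 0.9|a|$, hence $h^2/4 > a^2/5$.  The first then yields
\[
    D^2 \leq 30\lambda b^* < a^2\Delta/5 < h^2|T|/4.
\]
Some $i \in T$ must therefore have $|v_i - h| < |h|/2$, which forces $|t| > |h|/2$.  The vector $v - h\one_T$ equals $t$ on $A \setminus T$ and $-h$ on $T \setminus A$, so each node of $A \triangle T$ contributes at least $h^2/4 > a^2/5$ to $D^2$.  Consequently,
\[
    |A \triangle T| \leq 5D^2/a^2 \leq 150\lambda b^*/a^2 \leq 2400\kappa^{-2}\lambda b^* < \Delta.
\]
Both true pieces have at least $\Delta$ nodes, so $A$ is neither $\emptyset$ nor $V$.  As $t \neq 0$, it follows that $\widehat{\mathcal{S}} = \{A, V \setminus A\}$.  Matching $A$ with $T$ and $V \setminus A$ with $V \setminus T$ gives $d_{\mathrm{H}}(\widehat{\mathcal{S}}, \mathcal{S}^*) \leq |A \triangle T|$, which proves \eqref{eq-result}.
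\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-cuts}]
Let $\mathcal{T}$ be the edge set of a uniformly random spanning tree of $G$.  Each edge $\{i, j\}$ lies in $\mathcal{T}$ with probability $r(i, j) \leq w(i, j)$.  Hence $W \geq \mathbb{E}|\mathcal{T}| = n - 1$ and $b(B) \geq \mathbb{E}|\mathcal{T} \cap \partial B|$.  If $B \notin \{\emptyset, V\}$, then every spanning tree meets $\partial B$, so $b(B) \geq 1$.

For a fixed tree, each subset of $\mathcal{T}$ equals $\mathcal{T} \cap \partial B$ for exactly two sets $B$: once we decide whether node $1$ is in $B$, the tree determines the membership of all other nodes.  By Jensen's inequality and the binomial theorem,
\[
    \sum_{B \subseteq V} W^{-b(B)} \leq \mathbb{E}\sum_{B \subseteq V} W^{-|\mathcal{T} \cap \partial B|} = 2\left(1 + \frac{1}{W}\right)^{n - 1} \leq 2e. \qedhere
\]
\end{proof}

\end{document}
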